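\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Par}{\operatorname{Par}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Frac}{\operatorname{Frac}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Irreducibility of rational $q,t$-Catalan numbers]
{Irreducibility and Galois groups of rational $q,t$-Catalan numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rational $q,t$-Catalan numbers $C_{m,n}(q,t)$ are polynomials that occur in
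the theory of Macdonald polynomials, Hilbert schemes, and torus knots. We
determine how they factor. For coprime $m,n\ge3$, we prove that $C_{m,n}(q,t)$
is irreducible over $\C$, and that its Galois group over $\C(t)$ is the full
symmetric group. This includes the classical and the higher $q,t$-Catalan
numbers. We also prove that the bigraded Hilbert series of the diagonal
harmonics is irreducible. The proofs are arithmetic, and their main input is
the list of coefficients in the three highest total degrees.
\end{abstract}
\maketitle

\section{Introduction}
The $q,t$-Catalan numbers of Garsia and Haiman \cite{GH} belong to a family of
polynomials $C_{m,n}(q,t)$ indexed by pairs of coprime positive integers
\cite{ALW,GM}. These polynomials appear in the rational shuffle theorem
\cite{M1}, in the homology of torus knots \cite{M2}, and in the cohomology of
positroid varieties \cite{GL}. Two lines of earlier work are relevant here.

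$\bullet$ \emph{Coefficients of $q,t$-Catalan numbers.}
N.~Bergeron and Chen \cite{BC} and Lee and Li \cite{LL} found that the
coefficients of high total degree in the classical $q,t$-Catalan numbers are
partition numbers. Lee, Li, and Loehr \cite{LLL} proved this for the higher
$q,t$-Catalan numbers. Hawkes \cite{Haw} has conjectured a visibly symmetric
formula for $C_{m,n}$. Galashin and Lam \cite{GL} showed that the coefficients
in each total degree are unimodal.

$\bullet$ \emph{Irreducibility of enumerating polynomials.}
Merino, de Mier, and Noy \cite{MMN} proved that the Tutte polynomial of a
connected matroid is irreducible. Dvornicich and Zannier \cite{DZ} treated
Schur polynomials. Naumann \cite{N} proved that the numerator of the
two-variable zeta function of a smooth curve is absolutely irreducible.

This paper settles the irreducibility problem for $C_{m,n}(q,t)$, and then the
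finer problem of finding its Galois group. We know of no earlier treatment of
either problem, even in the classical case. The two familiar one-variable
degenerations give no hint of the answer: the top homogeneous part and the
specialization at $t=1/q$ both split into cyclotomic factors, up to a monomial.

The polynomials under study are defined in (a) and (b).

\medskip
\noindent(a) Let $m,n$ be coprime positive integers, and put
$\delta=(m-1)(n-1)/2$. Let $\Par_{m,n}$ be the set of partitions $\lambda$ whose
nonzero parts satisfy $\lambda_i/m+i/n\le1$. For real $s>0$, let $h_s(\lambda)$
count the cells of $\lambda$ whose arm $a$ and leg $l$ satisfy
$a/(l+1)\le s<(a+1)/l$, where the last fraction is infinite if $l=0$. The
\emph{rational $q,t$-Catalan number} is
\[
C_{m,n}(q,t)=\sum_{\lambda\in\Par_{m,n}}q^{\delta-|\lambda|}\,t^{h_{m/n}(\lambda)}.
\]
The classical $q,t$-Catalan numbers are the $C_{n+1,n}$, and the higher ones are
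the $C_{rn+1,n}$. For example,
\[
C_{4,3}=q^3+q^2t+qt^2+t^3+qt.
\]
Write $[j]=(q^j-t^j)/(q-t)$. If $\min(m,n)\le2$, then $C_{m,n}=[\delta+1]$ is a
product of $\delta$ distinct linear forms.

\medskip
\noindent(b) The space $DH_n$ of \emph{diagonal harmonics} consists of the
polynomials in $\C[x_1,y_1,\dots,x_n,y_n]$ that are killed by
$\sum_i\partial_{x_i}^a\partial_{y_i}^b$ whenever $a+b>0$. Let $H_n(q,t)$ be its
Hilbert series with respect to the degrees in $x$ and in $y$. For example,
$H_2=1+q+t$. The alternating part of $DH_n$ has Hilbert series $C_{n+1,n}$
\cite{GHag,H02}.

\medskip
Our first theorem completes the factorization of all the $C_{m,n}$.

\begin{thm}\label{thm:irr}
For coprime $m,n\ge3$, the polynomial $C_{m,n}(q,t)$ is irreducible in
$\C[q,t]$.
\end{thm}

As a polynomial in $q$, $C_{m,n}$ is monic of degree $\delta$. Our second
theorem describes the monodromy of its roots.

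\begin{thm}\label{thm:gal}
For coprime $m,n\ge3$, the Galois group of $C_{m,n}(q,t)$ over $\C(t)$ is the
symmetric group $S_\delta$.
\end{thm}

\begin{cor}\label{cor:spec}
Fix coprime $m,n\ge3$. For all but finitely many integers $t_0$, the polynomial
$C_{m,n}(q,t_0)$ is irreducible over $\Q$, with Galois group $A_\delta$ or
$S_\delta$.
\end{cor}

Our third theorem concerns the whole space of diagonal harmonics.

\begin{thm}\label{thm:DH}
For $n\ge2$, the polynomial $H_n(q,t)$ is irreducible in $\C[q,t]$.
\end{thm}

A factor of a polynomial selects some of its branches at infinity. Detecting
such a selection by sums over branches is the idea of the trace test
\cite{SVW}. We use the fact that certain sums must be algebraic integers, and
for $C_{m,n}$ we show that they are too small to be nonzero. The proof of
Theorem~\ref{thm:gal} adapts a standard argument for trinomials (see Osada
\cite{O}), in which a Galois group is generated by inertia groups that move few
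roots. Here that argument is carried out over $p$-adic discs around $t=\infty$.

We compute the top coefficients of $C_{m,n}$ in \S2 and study branches at
infinity in \S3. Theorem~\ref{thm:irr} is proved in \S4, Theorem~\ref{thm:gal}
and its corollary in \S5, and Theorem~\ref{thm:DH} in \S6. What remains open is
discussed in \S7. The appendix (\S8) states the general results (A)--(F) that
we quote.

\section{Top Coefficients of the Rational $q,t$-Catalan Numbers}
We need a rational version of the partition formulas in \cite{BC,LL,LLL}, but
only in a small range. It follows from two known theorems. The first was used
for the higher $q,t$-Catalan numbers in \cite[\S2]{LLL}.

\begin{thm}[Loehr--Warrington {\cite[Theorem 3]{LW}}]\label{thm:LW}
Let $s>0$. The number of partitions $\lambda$ of $N$ with $h_s(\lambda)=b$
equals the number of partitions of $N$ with exactly $b$ parts.
\end{thm}

Let $c(a,b)$ be the coefficient of $q^at^b$ in $C_{m,n}$.

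\begin{thm}[Galashin--Lam \cite{GL}]\label{thm:GL}
For each $d$, the sequence $c(d,0),c(d-1,1),\dots,c(0,d)$ is symmetric and
unimodal.
\end{thm}

The symmetry also follows from \cite{M1}. Since $h_s(\lambda)\le|\lambda|$, we
have $c(a,b)=0$ for $a+b>\delta$. Let $p(b,k)$ count the partitions of $k$ with
at most $b$ parts.

\begin{prop}\label{prop:top}
Let $a,b,k\ge0$ and $a+b+k=\delta$.

{\rm(i)} We have $c(a,b)\le p(\min(a,b),k)$.

{\rm(ii)} Equality holds if $2k<\min(m,n)$.
\end{prop}
\begin{proof}
The number $c(a,b)$ counts the $\lambda\in\Par_{m,n}$ of size $b+k$ with
$h_{m/n}(\lambda)=b$. By Theorem~\ref{thm:LW}, there are $p(b,k)$ such
partitions if membership in $\Par_{m,n}$ is not required. Together with
symmetry, this gives (i).

A nonzero part of a partition satisfies $\lambda_i+i\le|\lambda|+1$. So every
partition of size less than $\min(m,n)$ lies in $\Par_{m,n}$. Under the
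hypothesis of (ii), it follows that $c(a,b)=p(b,k)$ for $b\le k$. By symmetry,
(ii) holds when $\min(a,b)\le k$. If $\min(a,b)>k$, then $c(a,b)$ lies between
two entries of its unimodal sequence that equal $p(k,k)$. Hence
$c(a,b)\ge p(k,k)$, which is the upper bound in (i).
\end{proof}

\begin{cor}\label{cor:top}
Let $m,n\ge3$ be coprime. Let $f=C_{m,n}$, and let $f_d$ be its homogeneous part
of degree $d$.

{\rm(i)} We have $f_\delta=[\delta+1]$ and $f_{\delta-1}=qt[\delta-2]$.

{\rm(ii)} We have $f(q,0)=q^\delta$ and $f(0,t)=t^\delta$.

{\rm(iii)} If $3\mid\delta+1$, then $\delta\ge14$ and $3\nmid f_{\delta-2}(1,1)$.
\end{cor}
\begin{proof}
Part (i) is Proposition~\ref{prop:top}(ii) for $k=0,1$. Part (ii) holds because
$p(0,k)=0$ for $k>0$.

In (iii) we have $(m-1)(n-1)\equiv1\pmod3$. Coprimality forces
$m\equiv n\equiv2\pmod3$, so $\min(m,n)\ge5$ and $\max(m,n)\ge8$. Thus
$\delta\ge14$, and Proposition~\ref{prop:top}(ii) applies with $k=2$. The
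$\delta-1$ coefficients of $f_{\delta-2}$ are $0,1,2,\dots,2,1,0$. Their sum is
$2\delta-8\equiv2\pmod3$.
\end{proof}

\section{Notation and Background for the Branches at Infinity}
In this section, $f\in\Z[q,t]$ is any polynomial of total degree $\delta\ge3$
with $f_\delta=[\delta+1]$.

\subsection{Notation}
\begin{itemize}
\item Put $M=\delta+1$. Let $\mu_j$ be the group of $j$th roots of unity, and
put $\Omega=\mu_M\setminus\{1\}$.

\item Put $F_k(w)=f_{\delta-k}(w,1)$ and
\[
F(w,z)=z^\delta f(w/z,1/z)=\sum_{k\ge0}F_k(w)z^k.
\]
This polynomial is monic of degree $\delta$ in $w$, and $F_0=(w^M-1)/(w-1)$.

\item The roots of $F_0$ are simple. So for each $\zeta\in\Omega$, $F$ has a
unique root
\[
w_\zeta=\zeta-r_\zeta z+\cdots\in\Q(\mu_M)[[z]],
\]
where
\begin{equation}\label{eq:r}
r_\zeta=\frac{F_1(\zeta)}{F_0'(\zeta)},\qquad
F_0'(\zeta)=\frac{M}{\zeta(\zeta-1)}.
\end{equation}

\item For $B\subseteq\Omega$, write
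\[
g_B=\prod_{\zeta\in B}(w-w_\zeta)=g_{B,0}(w)+g_{B,1}(w)z+\cdots.
\]

\item Let $\Gamma\subseteq\Sym(\Omega)$ be the Galois group of $F$ over
$\Q(\mu_M)(z)$. The splitting field lies in $\Q(\mu_M)((z))$, so it is a regular
extension of $\Q(\mu_M)$. Hence $\Gamma$ is also the Galois group over $K(z)$
for every field $K\supseteq\Q(\mu_M)$. In particular, it is the Galois group of
$f$ over $\C(t)$.
\end{itemize}

\subsection{Integral sets of branches}
We isolate a condition on a set of branches that involves only $F_0$ and $F_1$,
and we show that every factor of $f$ satisfies it.

\begin{defn}
A subset $B\subseteq\Omega$ is \emph{integral} if the coefficients of $g_{B,1}$
are algebraic integers.
\end{defn}

\begin{lem}\label{lem:int}
{\rm(i)} A set $B$ is integral if and only if $\sum_{\zeta\in B}r_\zeta\zeta^j$
is an algebraic integer for every $j\ge0$. The complement of an integral set is
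integral.

{\rm(ii)} Let $g\in\C[q,t]$ be a factor of $f$ of total degree $d$. After
scaling $g$, we have $z^dg(w/z,1/z)=g_B$ for an integral set $B$ of size $d$.

{\rm(iii)} If $B$ is integral and $\zeta\in B$, then
$\prod_{\eta\in\Omega\setminus B}(\zeta-\eta)$ divides $F_1(\zeta)$ in
$\Z[\mu_M]$.
\end{lem}
\begin{proof}
(i) Expanding at $w=\infty$ gives
\[
\frac{g_{B,1}}{g_{B,0}}=\sum_{\zeta\in B}\frac{r_\zeta}{w-\zeta}
=\sum_{j\ge0}\Big(\sum_{\zeta\in B}r_\zeta\zeta^j\Big)w^{-j-1}.
\]
The monic polynomial $g_{B,0}$ is a unit of $\Z[\mu_M]((w^{-1}))$, and the
criterion follows. The sums are additive in $B$, and $\Omega$ is integral. This
proves the claim about complements.

(ii) The total degree of $f$ equals its degree in $q$, so the same holds for
$g$. Scale $g$ to be monic in $q$. Then $z^dg(w/z,1/z)$ is a monic factor of
$F$, and so equals some $g_B$. Both $g_B$ and $g_{\Omega\setminus B}$ now lie in
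$\Q(\mu_M)[w,z]$. Each has a coefficient equal to $1$, and their product lies in
$\Z[w,z]$. By Gauss's lemma at every prime of $\Q(\mu_M)$, all their
coefficients are algebraic integers.

(iii) Put $w=\zeta$ in $F=g_Bg_{\Omega\setminus B}$ and take the coefficient of
$z$. This gives $F_1(\zeta)=g_{B,1}(\zeta)\,g_{\Omega\setminus B,0}(\zeta)$.
\end{proof}

\begin{exmp}
For $f=C_{4,3}$ we have $F=(w+1)(w^2+1)+zw$. Here $r_{-1}=-1/2$ and
$r_{\pm i}=(1\mp i)/4$. No one-element set is integral, so this cubic has no
linear factor.
\end{exmp}

\section{Irreducibility of the Rational $q,t$-Catalan Numbers}
In this section and the next, $f=C_{m,n}$ with $m,n\ge3$. We first show that
there are almost no integral sets. We then use $F_2$ to exclude the remaining
candidates for a factor.

Corollary~\ref{cor:top}(i) gives $F_1=w+w^2+\dots+w^{\delta-2}$. Therefore
\begin{equation}\label{eq:F1}
w^2F_1=F_0-(1+w+w^2),
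\end{equation}
and \eqref{eq:r} becomes
\begin{equation}\label{eq:small}
r_\zeta=(\zeta^{-1}-\zeta^2)/M.
\end{equation}

\begin{lem}[Small Residue Lemma]\label{lem:small}
If $B$ is integral and $|B|\le\delta/2$, then $B\subseteq\mu_3$.
\end{lem}
\begin{proof}
By \eqref{eq:small}, every conjugate of the algebraic integer
$\sum_{\zeta\in B}r_\zeta\zeta^j$ has absolute value at most $2|B|/M<1$. Its
norm is a rational integer, so the sum is zero. This holds for every $j\ge0$.
Since the Vandermonde matrix of $B$ is invertible, $r_\zeta=0$ for all
$\zeta\in B$. By \eqref{eq:small}, this means $\zeta^3=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
Suppose that $f$ has a factor $g$ of total degree $d$, where
$1\le d\le\delta/2$. By Lemmas~\ref{lem:int}(ii) and~\ref{lem:small}, the
corresponding set $B$ consists of primitive cube roots of unity. Thus $3\mid M$
and $d\le2$.

The top part of $g$ is $\prod_{\zeta\in B}(q-\zeta t)$, so $g(q,0)$ and $g(0,t)$
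have degree $d$. Both are monomials by Corollary~\ref{cor:top}(ii). Since
$d\le2$, every monomial of degree less than $d$ is a power of a single variable.
It follows that $g$ is homogeneous, and hence divides $f_{\delta-2}$. Then
$F_2\in\Z[w]$ vanishes at a primitive cube root of unity, so it is divisible by
$1+w+w^2$. This gives $3\mid F_2(1)$, contrary to Corollary~\ref{cor:top}(iii).
\end{proof}

\section{Galois Groups of the Rational $q,t$-Catalan Numbers}
We begin with the Cubic Lemma (Lemma~\ref{lem:cubic}), which limits the multiple
roots of $F$ when $z$ is $p$-adically small. It yields subgroups of $\Gamma$
generated by permutations that move at most six points. The Small Residue Lemma
shows that these subgroups together have a large orbit. The proof of
Theorem~\ref{thm:gal} then divides into cases according to the prime factors
of $M$.

Throughout, $p$ is a prime dividing $M$, $P$ is the largest power of $p$
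dividing $M$, and $\kappa=\overline{\mathbb F}_p$. We shall use the congruence
\begin{equation}\label{eq:G}
G:=(w-1)F\equiv w^M-1+z(w^{M-2}-w)\pmod{z^2\Z[w,z]}.
\end{equation}

\subsection{Multiple roots}
\begin{lem}[Cubic Lemma]\label{lem:cubic}
Let $R$ be a discrete valuation ring with residue field $\kappa$, and let
$z_0\ne0$ lie in its maximal ideal. Let $D\in R[w]$ be the monic greatest common
divisor, over $\Frac R$, of $F(w,z_0)$ and its derivative. Then the reduction
$\bar D\in\kappa[w]$ divides $w^3-cw^2+2$ for some $c\in\kappa$. In particular,
$\deg D\le3$, and $\deg D\le1$ if $p=2$.
\end{lem}
\begin{proof}
The polynomial $E=w^2(w\,\partial_wG-MG)+2zG$ lies in the ideal generated by $F$
and $\partial_wF$. By \eqref{eq:G},
\[
E\equiv Mw^2+z\big((M-1)w^3-2\big)\pmod{z^2\Z[w,z]}.
\]
Since $D$ is monic, it divides in $R[w]$ every scalar multiple of $E(w,z_0)$
that lies in $R[w]$. Also $\bar D(0)\ne0$, because $\bar D$ divides the
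reduction of $F_0$.

If $M/z_0\in R$, then $E(w,z_0)/z_0$ reduces to $-(w^3-cw^2+2)$, where $c$ is
the residue of $M/z_0$. Otherwise $z_0/M$ lies in the maximal ideal. In that
case $E(w,z_0)/M$ reduces to $w^2$, so $D=1$. Finally, for $p=2$ the cubic is
$w^2(w-c)$.
\end{proof}

Let $\bar F\in\kappa[[z]][w]$ be the reduction of $F$ modulo $p$. The roots of
$\bar F_0$ are the $\xi\in\kappa$ with $\xi^M=1$. The root $1$ has multiplicity
$P-1$, and every other root has multiplicity $P$. Hensel's lemma gives a
factorization $\bar F=\prod_\xi\bar F_{(\xi)}$ into pairwise coprime monic
polynomials, where $\bar F_{(\xi)}$ is a power of $w-\xi$ modulo $z$.

Call a root $\xi$ \emph{regular} if $1+\xi+\xi^2\ne0$. By \eqref{eq:F1}, this is
equivalent to $\bar F_1(\xi)\ne0$. For regular $\xi$, the factor
$\bar F_{(\xi)}$ is thus an Eisenstein polynomial in $w-\xi$.

\begin{lem}\label{lem:sep}
{\rm(i)} The polynomial $\bar F$ is separable over $\kappa((z))$.

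{\rm(ii)} If $p=3$ and $P\ge9$, then $\bar F_{(1)}$ is the product of two
Eisenstein polynomials in $w-1$, of degrees $2$ and $P-3$.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:cubic} with $R=\kappa[[z]]$ and $z_0=z$. Since $M=0$ in
$R$, its proof gives $\bar D\mid w^3+2$. We check each $\bar F_{(\xi)}$.

Suppose $\xi$ is regular, so that $\bar F_{(\xi)}$ is irreducible. If it were
inseparable, it would divide $D$ and have degree at least $p$. Then
$(w-\xi)^p\mid w^3+2$. As $\xi\ne0$, this forces $p=3$ and $\xi=1$, which is not
regular.

Suppose $\xi$ is not regular and $p\ne3$. Then $\xi^3+2=3\ne0$. So
$\bar F_{(\xi)}$ is coprime to $D$, and is separable.

The remaining case is $p=3$, $\xi=1$. Put $y=w-1$ and
$\bar F=\sum_ia_i(z)y^i$, and let $v$ be the $z$-adic valuation. By
\eqref{eq:F1}, $\bar F_1=w^{-2}(\bar F_0-y^2)$. By
Corollary~\ref{cor:top}(iii), $\bar F_2(1)\ne0$. Hence $v(a_0)=2$ and
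$v(a_1)\ge2$.

If $P=3$, it follows that $\bar F_{(1)}=y^2+b_1y+b_0$ with $v(b_0)=2$ and
$v(b_1)\ge2$. Its discriminant is nonzero. If $P\ge9$, then $v(a_2)=1$, and the
descending part of the Newton polygon has vertices $(0,2)$, $(2,1)$, $(P-1,0)$.
This proves (ii). The quadratic factor is separable since $p=3$. The other
factor has degree at least $6$, so it cannot divide $D$, and it too is
separable.
\end{proof}

\subsection{Local subgroups}
Let $\fp$ be a prime of $\Q(\mu_M)$ above $p$. Choose a complete discretely
valued field $K\supseteq\Q(\mu_M)$ that induces $\fp$, has residue field
$\kappa$, and contains all roots of $\operatorname{disc}_wF\in\Z[z]$. Let $\cO$
be its valuation ring and $\fm$ the maximal ideal. Put $\Lambda=\cO[[z]]$. Since
$K(z)\subseteq\Frac\Lambda\subseteq K((z))$, the Galois group of $F$ over
$\Frac\Lambda$ is a subgroup $\Gamma_\fp$ of $\Gamma$.

For $\xi\in\kappa$, let $\Omega_\xi$ be the set of $\zeta\in\Omega$ with residue
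$\xi$. By Hensel's lemma, $g_{\Omega_\xi}$ lies in $\Lambda[w]$ and reduces to
$\bar F_{(\xi)}$. So $\Gamma_\fp$ preserves each $\Omega_\xi$, and it is
transitive on $\Omega_\xi$ when $\xi$ is a regular root.

\begin{lem}\label{lem:local}
The group $\Gamma_\fp$ is generated by its inertia groups over the primes
$(z-z_0)$ of $\Lambda$ with $0\ne z_0\in\fm$. Each of these groups moves at most
six points of $\Omega$, and at most two if $p=2$.
\end{lem}
\begin{proof}
The discriminant of $F$ is nonzero at $z=0$. It is nonzero modulo $\fm$ by
Lemma~\ref{lem:sep}(i). So it is a unit of $\Lambda$ times a product of factors
$z-z_0$ with $0\ne z_0\in\fm$. The splitting field is therefore unramified at
all other primes of height one. Hence the fixed field of the subgroup generated
by the stated inertia groups is unramified at every prime of height one. By (A),
this field is $\Frac\Lambda$.

An inertia group over $(z-z_0)$ can only permute roots of $F$ that specialize to
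the same root of $F(w,z_0)$. So it moves at most $2\deg D$ points, with $D$ as
in Lemma~\ref{lem:cubic}.
\end{proof}

Let $W\subseteq\Gamma$ be generated by the groups $\Gamma_\fp$, for all primes
$\fp$ dividing $M$. Recall that $\Gamma$ is transitive by Theorem~\ref{thm:irr}.

\begin{prop}\label{prop:W}
{\rm(i)} The group $W$ has an orbit with more than $\delta/2$ points. It is
transitive if $3\nmid M$.

{\rm(ii)} In a nontrivial block system for $\Gamma$, the blocks have size $2$
or~$3$.
\end{prop}
\begin{proof}
(i) Let $B$ be the $W$-orbit of a point of $\Omega\setminus\mu_3$. For each
$\fp\mid M$, the polynomial $g_B$ is a monic factor of $F$ over $\Frac\Lambda$.
It lies in $\Lambda[w]$ because $\Lambda$ is integrally closed. Hence $g_{B,1}$
is integral at $\fp$. It is integral at all other primes by \eqref{eq:small}. So
$B$ is an integral set. Lemma~\ref{lem:small} gives first $|B|>\delta/2$, and
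then $\Omega\setminus B\subseteq\mu_3$.

(ii) A permutation that sends a block of size at least $4$ to another block
moves at least eight points. By Lemma~\ref{lem:local}, $W$ would preserve every
such block. By (i), one block would then have more than $\delta/2$ points, and
the system would be trivial.
\end{proof}

The next lemma uses the fact that $\Omega_1$ has one point fewer than the other
nonempty sets $\Omega_\xi$.

\begin{lem}\label{lem:five}
If $p\ge5$, then $\Gamma_\fp$ contains an odd permutation, and it contains every
$3$-cycle with support in $\Omega_1$.
\end{lem}
\begin{proof}
The polynomial
\[
w^3-3w^2+2=(w-1)(w^2-2w-2)
\]
has three distinct nonzero roots $\xi_1=1,\xi_2,\xi_3$ in $\kappa$. None is a
root of $1+w+w^2$. Let $T_i$ be the set of $z_0\in\fm$ for which $F(w,z_0)$ has
a multiple root with residue $\xi_i$. This set is empty if $\Omega_{\xi_i}$ is
empty.

Let $z_0\in T_1\cup T_2\cup T_3$. The cubic in Lemma~\ref{lem:cubic} vanishes at
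some $\xi_i$, so $c=3$. Consequently, every multiple root of $F(w,z_0)$ is
double and has one of the residues $\xi_i$, and each residue occurs at most
once. The curve $F=0$ is smooth at these points, since $\partial_zF$ is a unit
there. We obtain the following description.

\smallskip
\noindent$(*)$\quad An inertia group over $(z-z_0)$ is generated by a product of
disjoint transpositions, one in $\Omega_{\xi_i}$ for each $i$ with $z_0\in T_i$.
\smallskip

Next we count $T_i$ when $\Omega_{\xi_i}$ contains a point $\zeta$. By the
implicit function theorem, $F(\zeta+y,z)$ is a unit of $\cO[[y,z]]$ times
$z-\phi(y)$, for some $\phi\in y\cO[[y]]$. The multiple roots in question
correspond to the zeros of $\phi'$ of positive valuation. By the preceding
paragraph, these zeros are simple and $\phi$ takes distinct values at them.
Weierstrass preparation shows that $|T_i|$ is the order of vanishing of the
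reduction $\bar\phi'\in\kappa[[y]]$.

For $i=1$, the series $\bar\phi$ has order $P-1$, which is prime to $p$. So
$|T_1|=P-2$. For $i=2,3$, put $w=\xi_i+y$. Then $w^M-1$ has order $P$, and
\eqref{eq:G} gives
\[
\bar\phi=\frac{w^M-1}{w-w^{-2}}+O(y^{2P}),\qquad
\bar\phi'=-\frac{(w^M-1)(1+2w^{-3})}{(w-w^{-2})^2}+O(y^{2P-1}).
\]
Since $\xi_i^3+2=3\xi_i^2\ne0$, the order of $\bar\phi'$ is $P$. Thus
\[
|T_1|=P-2,\qquad |T_2|,|T_3|\in\{0,P\}.
\]

Suppose $\Gamma_\fp$ has no odd element. By $(*)$, each point of
$T_1\cup T_2\cup T_3$ lies in exactly two of the sets. Then $|T_1|+|T_2|+|T_3|$
is even, so exactly one of $T_2,T_3$ is nonempty. That set must equal $T_1$,
which has a different size. This contradiction proves the first assertion.

Let $N$ be the normal subgroup of $\Gamma_\fp$ generated by the inertia groups
over the points of $T_1$. The other inertia groups act trivially on $\Omega_1$.
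By Lemma~\ref{lem:local}, $N$ is therefore transitive on $\Omega_1$. Its image
in $\Sym(\Omega_1)$ is generated by transpositions, so this image is all of
$\Sym(\Omega_1)\cong S_{P-1}$.

For $i=2,3$, the image of $N$ in $\Sym(\Omega_{\xi_i})$ is also generated by
transpositions, possibly none. It is thus the product of the symmetric groups on
its orbits. If $\Omega_{\xi_i}$ is nonempty, these orbits have a common size
dividing $P$, because $N$ is normal. Let $N_0$ be the kernel of the action of
$N$ on $\Omega_{\xi_2}\cup\Omega_{\xi_3}$. Then $N/N_0$ is a subdirect product
of the two images. Each of its composition factors is $\Z/2$ or $A_{p^j}$ with
$j\ge1$.

By $(*)$, $N_0$ moves only points of $\Omega_1$. So it is a normal subgroup of
$S_{P-1}$, and $S_{P-1}/N_0$ is a quotient of $N/N_0$. If $N_0$ did not contain
$A_{P-1}$, this quotient would have the composition factor $A_{P-1}$ when
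$P\ge7$, or $\Z/3$ when $P=5$. Neither is on our list. Hence
$N_0\supseteq A_{P-1}$.
\end{proof}

For powers of $3$ we work in characteristic $3$ instead.

\begin{lem}\label{lem:three}
If $M$ is a power of $3$, then $\Gamma$ is primitive and contains an odd
permutation.
\end{lem}
\begin{proof}
By Corollary~\ref{cor:top}(iii), $M\ge27$. Put $e=M-3$, which is a multiple of
$6$. By Lemma~\ref{lem:sep} and (B), the Galois group $I$ of $\bar F$ over
$\kappa((z))$ is a permutation subgroup of $\Gamma$, with orbits of sizes $2$
and $e$.

Let $w=1+y$ be a root of the factor of degree $e$. The field
$L=\kappa((z))(y)$ equals $\kappa((y))$, and $z$ has order $e$ in $y$. By
\eqref{eq:G}, and because $w-1$ divides $G$,
\[
y^M+zw^{-2}(y^M-y^3)+O(z^2y)=0.
\]
It follows that $z=y^e(1+y)^2+O(y^{2e-2})$. As $3\mid e$, the derivative
$dz/dy$ has order $e$. By (C), the different exponent of $L/\kappa((z))$ is $e$.

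The quadratic Eisenstein factor has different exponent $1$. The discriminant of
$\bar F$ is the product of the discriminants of the two factors and a square. By
(C), its valuation is congruent to $e+1$ modulo $2$, and so is odd. Thus it is
not a square, and $I$ contains an odd permutation.

Suppose $\Gamma$ is imprimitive. Since $3\nmid\delta$, the blocks have size $2$
by Proposition~\ref{prop:W}(ii). The $I$-orbit of size $e>\delta/2$ contains a
whole block, so it is a union of blocks. Hence there is a field
$L'$ with $\kappa((z))\subseteq L'\subset L$ and $[L:L']=2$. The extension
$L/L'$ is tame and totally ramified. By (C), $e=1+2d'$, where $d'$ is the
different exponent of $L'/\kappa((z))$. This is impossible because $e$ is even.
\end{proof}

\subsection{Determination of the group}
\begin{proof}[Proof of Theorem~\ref{thm:gal}]
There are four cases.

\emph{Case 1: some prime $p\ge5$ divides $M$.}
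In a nontrivial block system, the support of a $3$-cycle lies in one block. By
Lemma~\ref{lem:five}, one block would contain $\Omega_1$, which has $P-1\ge4$
points. This contradicts Proposition~\ref{prop:W}(ii). So $\Gamma$ is primitive.
It contains a $3$-cycle and an odd permutation, and $\Gamma=S_\delta$ by (D).

\emph{Case 2: $M$ is a power of $2$.}
By Lemma~\ref{lem:local} and Proposition~\ref{prop:W}(i), $W$ is transitive and
is generated by transpositions. Hence $W=S_\delta$.

\emph{Case 3: the prime factors of $M$ are exactly $2$ and $3$.}
Now $\delta$ is prime to $6$, so $\Gamma$ is primitive by
Proposition~\ref{prop:W}(ii). Take $p=2$. If $P\ge4$, put $\xi=1$. If $P=2$, then
$9\mid M$ because $M\ge15$, and we take $\xi\in\kappa$ of order $9$. In either
case $\xi$ is regular and $|\Omega_\xi|\ge2$. So $\Gamma_\fp$ is nontrivial, and
it contains a transposition by Lemma~\ref{lem:local}. Now (D) gives
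$\Gamma=S_\delta$.

\emph{Case 4: $M$ is a power of $3$.}
By Lemma~\ref{lem:three}, $\Gamma$ is primitive and has an odd element. Since
$W$ is nontrivial, some nonidentity element of $\Gamma$ moves at most six
points. Here $\delta\ge26$, so $6<2(\sqrt\delta-1)$. By (E), $\Gamma=S_\delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spec}]
By Theorem~\ref{thm:gal}, the splitting field of $f$ over $\Q(t)$ has group
$S_\delta$ and is regular over $\Q$. For a subgroup $H\subseteq S_\delta$, let
$X_H$ be the smooth projective curve belonging to the fixed field of $H$. It is
geometrically irreducible. The roots $w_\zeta$ are power series in $z=1/t$, so
there is no ramification over $t=\infty$. Thus $t$ has $[S_\delta:H]$ distinct
poles on $X_H$.

Discard the finitely many $t_0$ for which $f(q,t_0)$ has a multiple root. For
any other integer $t_0$, the Galois group of $f(q,t_0)$ is a decomposition group
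$H$, and $X_H$ has a rational point with $t=t_0$. By (F), each $H$ of index at
least $3$ arises from only finitely many integers $t_0$. The remaining subgroups
are $A_\delta$ and $S_\delta$. Both are transitive, since $\delta\ge3$.
\end{proof}

\section{Irreducibility of the Hilbert Series of the Diagonal Harmonics}
We first compute the two highest homogeneous parts of $H_n$. The numbers
$r_\zeta$ are then too large for the argument of Lemma~\ref{lem:small}, so we
use the divisibility in Lemma~\ref{lem:int}(iii) instead.

\begin{lem}\label{lem:DHtop}
Let $n\ge3$, $f=H_n$, and $\delta=\binom n2$. Then $f$ has total degree
$\delta$, and
\[
f_\delta=[\delta+1],\qquad f_{\delta-1}=(n-1)[\delta]+qt[\delta-2].
\]
\end{lem}
\begin{proof}
Haiman's operator theorem \cite{H02} states that $DH_n$ is generated from
$V=\prod_{i<j}(x_i-x_j)$ by the commuting operators $\partial_{x_i}$ and
$E_k=\sum_iy_i\partial_{x_i}^k$, $k\ge1$. The operator $E_k$ lowers total degree
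by $k-1$. For $0\le j\le d$, the polarization $E_1^j$ is injective on forms of
degree $d$ in $x$. So the top total degree is $\delta$, and the $E_1^jV$ with
$0\le j\le\delta$ are a basis in that degree.

Degree $\delta-1$ is spanned by the $E_1^j\partial_{x_i}V$ and the $E_1^jE_2V$.
The $\partial_{x_i}V$ span the reflection representation twisted by the sign.
Hence the first family contributes $(n-1)[\delta]$, and its span contains no
nonzero alternant. The second family consists of alternants, so it spans the
alternating part in this degree. That part contributes $qt[\delta-2]$, by
Corollary~\ref{cor:top}(i) for $C_{n+1,n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DH}]
The polynomial $H_2$ is linear, so let $n\ge3$ and apply \S3 to $f=H_n$. Here
$2M=n^2-n+2$, which is never divisible by $3$. By Lemma~\ref{lem:DHtop},
\[
w^2F_1\equiv-(w^2+nw+1)\pmod{F_0}.
\]
Suppose $f$ is reducible. By Lemma~\ref{lem:int}, $\Omega$ is a disjoint union
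of two nonempty integral sets $B$ and $B'$. For $\zeta$ in either set,
\begin{equation}\label{eq:div}
\prod_\eta(\zeta-\eta)\quad\text{divides}\quad\zeta^2+n\zeta+1,
\end{equation}
where $\eta$ runs over the other set. We claim:

\smallskip
\noindent$(**)$\quad If $\zeta$ and $\eta$ lie in different sets and the order
of $\zeta/\eta$ is a power of a prime $p$, then $p=2$, $n$ is even, and the
order of $\zeta$ is a power of~$2$.
\smallskip

To see this, let $d$ be the part of the order of $\zeta$ that is prime to $p$.
Every homomorphism $\Z[\mu_M]\to\overline{\mathbb F}_p$ kills $\zeta-\eta$, and
every primitive $d$th root of unity in $\overline{\mathbb F}_p$ is the image of
$\zeta$ under one of them. By \eqref{eq:div}, all these roots satisfy
$w^2+nw+1=0$. So $d$ is $1,2,3,4$, or $6$, and correspondingly
$n\equiv-2,2,1,0$, or $-1$ modulo $p$. Then $2M\equiv8,4,2,2$, or $4$ modulo
$p$. Since $p\mid M$, we get $p=2$. Now $d$ is odd and $3\nmid M$, so $d=1$ and
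$n$ is even. This proves $(**)$.

Suppose that $M$ has an odd prime factor $p$, and let $P$ be the largest power
of $p$ dividing $M$. By $(**)$, each coset of $\mu_P$ meets only one of $B,B'$.
Fix $\theta\in\mu_P\setminus\{1\}$. No element of $\theta\mu_{M/P}$ has order a
power of $2$, and any two of its elements are joined by changing one primary
component at a time. By $(**)$, this set also lies in just one of $B,B'$. Since
it meets every coset of $\mu_P$, one of $B,B'$ is empty. This is a
contradiction.

Thus $M=2^a$, and $n$ is even by $(**)$. As $M$ is even, $n\equiv2\pmod4$. So
$n\ge6$ and $a\ge4$. Let $v$ be the valuation of $\Q(\mu_M)$ with $v(2)=1$. The
difference of two distinct elements of $\mu_M$ has valuation between $2/M$ and
$1$. For $\zeta\ne\pm1$, we have $v(\zeta\pm1)\le1/2$, and therefore
\begin{equation}\label{eq:v}
v(\zeta^2+n\zeta+1)=v\big((\zeta+1)^2+(n-2)\zeta\big)=2v(\zeta+1)\le1.
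\end{equation}

We may assume that $B$ contains a primitive $M$th root of unity $\zeta$. Then
$v(\zeta+1)=2/M$, so \eqref{eq:div} and \eqref{eq:v} give $|B'|\le2$. If $B'$
contained some $\eta\ne-1$, then \eqref{eq:r} would give
\[
v\Big(\prod_{\theta\in B}(\eta-\theta)\Big)\ge v(F_0'(\eta))-1\ge a-\tfrac32>1,
\]
contrary to \eqref{eq:div} and \eqref{eq:v}. So $B'=\{-1\}$. Now
\eqref{eq:div} says that $F_0'(-1)=M/2$ divides $n-2$. But $0<n-2<M/2$. This
final contradiction proves the theorem.
\end{proof}

\section{Conjectures}
We expect Theorem~\ref{thm:gal} to have a counterpart for the diagonal
harmonics.

\begin{conj}
For $n\ge2$, the Galois group of $H_n(q,t)$ over $\C(t)$ is the symmetric group
of degree $\binom n2$.
\end{conj}

The Cubic Lemma holds for $H_n$ with the cubic $w^3-cw^2+(n-1)w+2$. However, the
three roots used in Lemma~\ref{lem:five} need no longer be distinct or regular,
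and we have not completed the argument.

Corollary~\ref{cor:spec} does not identify the exceptional integers $t_0$. In
particular, it does not decide whether the area generating function
$C_{n+1,n}(q,1)$ of Dyck paths is irreducible over $\Q$.

\section{Appendix: General Results Used in the Proofs}
(A) \emph{Purity of the branch locus} \cite[Expos\'e X, \S3]{SGA}.
Let $\Lambda$ be a complete regular local ring with algebraically closed residue
field. A finite separable field extension of $\Frac\Lambda$ that is unramified
at every prime of height one is trivial. Indeed, the normalization of $\Lambda$
in it is \'etale by purity, and $\Lambda$ is strictly henselian.

(B) \emph{Reduction of Galois groups} \cite[Chapter VII, \S2]{La}.
Let $A$ be an integrally closed domain, $\mathfrak q$ a prime ideal, and
$F\in A[w]$ a monic polynomial whose reduction is separable over
$\Frac(A/\mathfrak q)$. Then the Galois group of the reduction is isomorphic, as
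a permutation group, to a subgroup of the Galois group of $F$ over $\Frac A$.

(C) \emph{The different} \cite[Chapter III]{S1}.
Let $\kappa$ be algebraically closed. The different exponent $d$ of a finite
separable extension $\kappa((y))/\kappa((z))$ is the order of $dz/dy$ in $y$. It
equals the $z$-adic valuation of the discriminant of any Eisenstein polynomial
defining the extension. For a tame extension of degree $e$, it is $e-1$. In a
tower of such fields, $d(L/L'')=d(L/L')+[L:L']\,d(L'/L'')$.

(D) \emph{Jordan's theorem} \cite[\S3.3]{DM}.
A primitive subgroup of $S_\delta$ that contains a $3$-cycle contains
$A_\delta$. One that contains a transposition equals $S_\delta$.

(E) \emph{Minimal degree} (Liebeck and Saxl \cite{LS}).
If a primitive subgroup of $S_\delta$ does not contain $A_\delta$, then each of
its nonidentity elements moves at least $2(\sqrt\delta-1)$ points. This result
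depends on the classification of finite simple groups. We use it only in Case~4
of Theorem~\ref{thm:gal}.

(F) \emph{Siegel's theorem} \cite[Chapter 7]{S2}.
Let $X$ be a smooth, projective, geometrically irreducible curve over $\Q$. If
$t\in\Q(X)$ has at least three distinct poles over $\overline\Q$, then $t$ takes
integer values at only finitely many points of $X(\Q)$.

\end{document}
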